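\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,paralist}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\G{\Gamma}
\newcommand\Lb{\bar\Lambda}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\asc{asc}
\defaultenum{\rm (i)}{\rm (a)}{i.}{A.}

\begin{document}

\title{Local solubility and splitting automorphisms of order $4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An automorphism $\varphi$ of a group $G$ is splitting of order $4$ if $\varphi^4=1$ and
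$gg^\varphi g^{\varphi^2}g^{\varphi^3}=1$ for all $g\in G$.
For $\varphi=1$ this says that $G$ has exponent dividing $4$, and $G$ is then locally finite by Sanov's theorem.
We prove that every finitely generated group with a splitting automorphism of order $4$ is soluble, with nilpotent derived subgroup.
With $d$ generators the derived length is $O(\log d)$, which is the best possible order of growth.
No periodicity, nilpotency or residual finiteness is assumed.
\end{abstract}
\bigskip

An automorphism $\varphi$ of a group $G$ is called a \emph{splitting automorphism of order $n$} if
\[
\varphi^n=1\qquad\text{and}\qquad g\,g^\varphi\cdots g^{\varphi^{n-1}}=1\quad\text{for all }g\in G.
\]
The notion joins two classical subjects.
The identity is splitting precisely when $G$ has exponent dividing $n$,
and every fixed-point-free automorphism of order $n$ of a finite group is splitting.
For $n=2$ the group $G$ must be abelian, and for $n=3$ it must be nilpotent (see \cite{Zh}).

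For $n=4$, each of the two subjects is well understood.
Groups of exponent $4$ are locally finite, by I.~N.~Sanov \cite{Sa},
but need not be soluble, by Yu.~P.~Razmyslov \cite{Ra}.
Locally finite groups with a fixed-point-free automorphism of order $4$ are centre-by-metabelian,
by L.~G.~Kov\'acs \cite{Ko}; periodic groups with such an automorphism are studied in \cite{So}.
General splitting automorphisms of order $4$ were taken up by E.~Jabara \cite{J1,J2},
who showed that a finite group admitting one is soluble.
A soluble group admitting one has nilpotent derived subgroup; see N.~Yu.~Makarenko and E.~I.~Khukhro \cite{MK}.
In Problem 15.96 of the Kourovka Notebook \cite{KN}, Khukhro asks whether a $d$-generator \emph{nilpotent} $p$-group
with a splitting automorphism of order $p^k$ has derived length bounded in terms of $d$ and $p^k$;
part (b) singles out order $4$.
J.~Yang \cite{Ya} has recently shown that there is no such bound for order $8$.

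We settle the unrestricted question, which is the Burnside problem for this class:
must a finitely generated group with a splitting automorphism of order $4$ be soluble?

\begin{introthm}[Theorem~\ref{thm soluble}, Corollary~\ref{cor main}]
Let $G$ be a group generated by $d\geq1$ elements and admitting a splitting automorphism of order $4$. Then
\begin{compactenum}
\item $G$ is soluble, of derived length at most $4\log_2d+C$ for an absolute constant $C$;
\item $G'$ is nilpotent, of class bounded in terms of $d$.
\end{compactenum}
Every group with a splitting automorphism of order $4$ is locally soluble.
\end{introthm}

Thus the bound asked for in Problem 15.96(b) holds for arbitrary groups.
Logarithmic growth is optimal, because the derived length of the free Burnside group $B(d,4)$ grows like $\log_2d$ \cite{V1}.
The conclusion cannot be strengthened to ``polycyclic''; see Example~\ref{ex}.

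Section~\ref{sec pre} restates the hypothesis in terms of a normal set of involutions,
which behave like the half-turns of a plane, and treats subgroups with two generators.
Products of two of these involutions generate a normal subgroup $K$ with $G/K$ abelian.
Sections~\ref{sec rad} and~\ref{sec nil} show that $K$ is locally nilpotent.
This is still far from solubility: the extension of $B(\infty,4)$ by a shift of its generators
is a $2$-generator group which is (locally nilpotent)-by-cyclic and insoluble.
Section~\ref{sec ring} studies the ring that acts on abelian normal sections.
It gives a polynomial bound for the class of certain subgroups of $K$, and an identity for high powers of elements.
Section~\ref{sec sol} combines the two with the polynomial growth of $G/K$ to prove the Main Theorem.

\section{Splitting automorphisms, quarter-turn groups and translations}
\label{sec pre}

We write $g^h=h^{-1}gh$, $g^{-h}=(g^{-1})^h$ and $[g,h]=g^{-1}g^h$; longer commutators are left-normed.
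The lower central and derived series of $H$ are $\gamma_i(H)$ and $H^{(i)}$.
A group of class $c\geq1$ has derived length at most $1+\log_2c$.
For standard facts on nilpotent and locally finite groups we refer to \cite{Ro}.
We use one earlier result on splitting automorphisms.

\begin{theorem}[\cite{MK}]\label{thm MK}
If a soluble group of derived length $k$ admits a splitting automorphism of order $4$,
then its derived subgroup is nilpotent of class bounded in terms of $k$. \qed
\end{theorem}

\begin{definition}
A \emph{quarter-turn group} is a group $\G$ with a subgroup $\G^+$ of index $2$ such that $y^4=1$ for all $y\notin\G^+$.
Elements of $\G^+$ are \emph{even} and the others are \emph{odd}. We put
\[
S=\{y^2\mid y\text{ odd}\},\qquad T=\{st\mid s,t\in S\},\qquad T_s=sS\ \ (s\in S),\qquad K=\la T\ra .
\]
The elements of $S$ are called \emph{half-turns}, and those of $T$ \emph{translations}.
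\end{definition}

Half-turns are even and satisfy $s^2=1$; we allow $1\in S$.
The sets $S$ and $T$ are closed under conjugation.
Each $T_s$ is inverted elementwise by $s$, is closed under powers, and generates $K$.
Modulo $K$ we have $(yg)^2=y^2$ for $y$ odd and $g$ even. Hence $y$ inverts $\G^+/K$, which is therefore abelian.

Subgroups containing an odd element, quotients by normal subgroups inside $\G^+$, and ultrapowers
of quarter-turn groups are again quarter-turn groups.
The \emph{free} quarter-turn group on a set of odd generators is the quotient of the free group
by the fourth powers of all words of odd length.

\begin{example}\label{ex}
\begin{compactenum}
\item Let $\varphi$ be a splitting automorphism of order $4$ of $G$, and let $\G=G\rtimes\la x\ra$,
where $x$ has order $4$ and induces $\varphi$.
The splitting identity says that $(gx^{-1})^4=1$ for all $g\in G$.
So $\G$ is a quarter-turn group with $\G^+=G\la x^2\ra$, and $K\leq G$.
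Conversely, every odd element of a quarter-turn group induces a splitting automorphism of order $4$ on $\G^+$.
\item The group of maps $z\mapsto i^kz+b$ of the complex plane is a quarter-turn group. It explains our terminology.
\item Let $V=\ZZ[t^{\pm1}]^2$, let $u$ act on $V$ as $\operatorname{diag}(t,t^{-1})$, and let $G=V\rtimes\la u\ra$.
The automorphism which inverts $u$ and sends $(v,w)$ to $(-w,v)$ is splitting of order $4$.
This group is finitely generated and contains $\ZZ\wr\ZZ$.
\end{compactenum}
\end{example}

Throughout the rest of the paper, $\G$ is a quarter-turn group.

\begin{lemma}\label{lem basic}
Let $x$ be odd, $s=x^2$, and $g$ even.
\begin{compactenum}
\item The elements $g^xg$ and $gg^x$ are translations inverted by $s$.
\item If $s$ inverts $g$, then $g$ commutes with $g^x$. If $s$ centralises $g$, then $(gg^x)^2=1$.
\item If $g$ is inverted by an odd element and by an even element, then $g^4=1$.
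\item Suppose that $A\leq\G^+$ is normalised by $s$ and that $[A,A^x]=1$.
Then $A$ has class at most $2$, and $x$ inverts $A'$.
\end{compactenum}
\end{lemma}
\begin{proof}
Part (i) follows from $(xg)^2=sg^xg$ and $(gx^{-1})^2=gg^xs$. Part (ii) follows from
\begin{equation}\label{eq split}
1=(xg)^4=g^{sx}g^sg^xg .
\end{equation}
In (iii), $g$ commutes with an odd element $y$, so $g^4=(yg)^4=1$.

For $g\in A$ as in (iv), equation \eqref{eq split} reads $(g^sg)^x(g^sg)=1$.
So $g^sg$ is inverted by $x$ and lies in $A\cap A^x\leq Z(A)$.
For $g,h\in A$ we get $(gh)^s(gh)=(g^sg)(h^sh)[g,h]$.
Thus $[g,h]$ is also central in $A$ and inverted by $x$.
\end{proof}

For $u$ even and $y$ odd, let $A(u,y)=\la(u^yu)^{u^j}\mid j\in\ZZ\ra$.
This is the normal closure of $u^yu$ in $\la u,u^y\ra=A(u,y)\la u\ra$.

\begin{lemma}\label{lem two}
Let $A=A(u,y)$ and $B=A(u,y^{-1})$.
Then $[A,B]=1$ and $y$ interchanges $A$ and $B$.
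The subgroup $A'$ is central in $\la u,u^y\ra$ and is inverted by $y$.
The group $\la u,y\ra$ is soluble.
\end{lemma}
\begin{proof}
Let $z$ be odd and $x=u^{-1}z$.
The element $u^zu=u^xu$ is inverted by $x^2$, so it commutes with its conjugate under $x^{-1}$, which is $u^{z^{-1}}u$.
For $z=u^{-i}yu^j$, these two elements are $(u^yu)^{u^j}$ and $(u^{y^{-1}}u)^{u^i}$. Hence $[A,B]=1$.

The description as normal closures gives $B^y=A$.
The element $v=u^yu$ is inverted by $y^2$, so $v^y=v^{-y^{-1}}\in B$.
Also $u^y=vu^{-1}$ normalises $B$.
Therefore $A^y\leq B=A^{y^{-1}}$, and equality holds since $y^4=1$.

By Lemma~\ref{lem basic}(iv), $A'$ is central in $A$ and is inverted by $y$.
As $A(u,yu)=A$, it is inverted by $yu$ too, so $u$ centralises it.
Finally, $AB$ is a nilpotent normal subgroup of $\la u,y\ra$ modulo which $y$ inverts $u$.
\end{proof}

\begin{lemma}\label{lem real}
Let $u$ be an even element inverted by an even element $f$. Let $y$ be odd and $w=u^y$.
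\begin{compactenum}
\item The words of even length in $u^{\pm1},w^{\pm1}$ form a nilpotent group of class at most $3$.
\item The group $\la u^4,w^4\ra$ has class at most $2$.
\item For every $r\in S$, the group $\la u^4,(u^4)^r\ra$ has class at most $2$.
\end{compactenum}
\end{lemma}
\begin{proof}
Put $P=\la u,w\ra$ and $k=[u,w]=(wu)^{-1}(uw)$.
Since $w^{-1}=u^{fy}$, Lemma~\ref{lem two} for $y$ and for $fy$ shows that
\[
z_+=[uw,wu]\qquad\text{and}\qquad z_-=[uw^{-1},w^{-1}u]
\]
are central in $P$, and that $fy$ inverts $z_-$.

(i) Work modulo $Z(P)$. Then $k$ commutes with $uw$ and $wu$.
Likewise $[u,w^{-1}]=k^{-w^{-1}}$ commutes with $uw^{-1}$, so $k$ commutes with $w^{-1}u$.
These three elements $uw,wu,w^{-1}u$ generate the normal subgroup $P_0$ of words of even length.
Hence $P'$ centralises $P_0$ modulo $Z(P)$.

(ii) Replace $u$ by $u^2$. By (i), $P$ now has class at most $3$, and we must show that $\la u^2,w^2\ra$ has class at most $2$.
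Put $p=[k,u]$ and $q=[k,w]$, so that $z_+=pq$ and $z_-=p^{-1}q$.
The half-turn $r=y^2$ inverts $uw$ and $wu$, which gives $k^r=(wu)(uw)^{-1}=k^{-1}pq$.
Let $A,B$ be as in Lemma~\ref{lem two}. Then
\begin{equation}\label{eq ur}
u^r=w^{-1}(uw)^y\in w^{-1}B,
\end{equation}
so $u^r$ acts on $A\geq P'$ as $w^{-1}$ does. Consequently
\[
k^rp^r=(k^u)^r=(k^r)^{w^{-1}}=k^rq .
\]
Thus $r$ interchanges $p$ and $q$, and so inverts $z_-$. By Lemma~\ref{lem basic}(iii), $z_-^4=1$.
The same argument with $fy$ in place of $y$ gives $z_+^4=1$.
Hence $\gamma_3(\la u^2,w^2\ra)=\la p^8,q^8\ra=1$.

(iii) Choose $y$ with $y^2=r$, and replace the original $u$ by $u^4$.
By (ii), both $A\la u\ra$ and $B\la u\ra$ have class at most $2$.
So $A$ and $B$, being normal closures of single elements in these groups, are abelian.
Thus $AB$ is abelian and $[AB,u,u]=1$.
The group $AB\la u\ra$ therefore has class at most $2$, and it contains $u^r$ by \eqref{eq ur}.
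\end{proof}

\section{Commuting half-turns and the locally finite radical}
\label{sec rad}

Distinct half-turns of the plane never commute.
Here we show that the same holds in $\G$ modulo a locally finite normal $2$-subgroup; see Theorem~\ref{thm radical}.
The first lemma is Sanov's \cite{Sa}.
We include its proof, as in \cite[Section 18.3]{Ha}, to show that it uses fourth powers of odd elements only.

\begin{lemma}\label{lem sanov}
If $H\leq\G^+$ is finite, $x$ is odd and $x^2\in H$, then $\la H,x\ra$ is finite.
\end{lemma}
\begin{proof}
Write an element as $h_1xh_2x\cdots xh_n$ with $h_i\in H$ and $n$ minimal.
The relation $(xh)^4=1$ gives $xhx=h^{-1}x(x^2h^{-1}x^2)xh^{-1}$.
Applied at position $j$, this preserves $n$, replaces $h_{j-1}$ by $h_{j-1}h_j^{-1}$, and leaves earlier entries unchanged.
Let $1\leq m\leq l$ and $2l+1<n$. Applying it at positions $2l+1,2l,\dots,2m+1$ in turn puts
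\[
w(m,l)=h_{2m}h_{2m+2}\cdots h_{2l}\,h_{2l+1}^{-1}\cdots h_{2m+3}^{-1}h_{2m+1}^{-1}
\]
in position $2m$. By minimality, $w(m,l)\neq1$.
It follows that the elements $w(1,l)$ are pairwise distinct, so $n\leq2|H|+3$.
\end{proof}

Let $x$ be odd, $s=x^2$, and let $t$ be even with $t^2=1$.
Then $v=st$ is inverted by $s$. So $\la v,v^x\ra$ is abelian and normalised by $x$, and
\begin{equation}\label{eq plane}
\la x,t\ra=\la v,v^x\ra\la x\ra,\qquad (xt)^2=s\,v^{-x}v .
\end{equation}

\begin{lemma}\label{lem adjoin}
In this situation, suppose that $v$ is a $2$-element and that $F$ is a finite subgroup containing $x$.
Then $\la F,t\ra$ is finite.
\end{lemma}
\begin{proof}
Put $t_0=t$ and $t_{n+1}=(xt_n)^2$.
The endomorphism $1-x$ of the finite abelian $2$-group $\la v,v^x\ra$ is nilpotent,
so \eqref{eq plane} gives $t_n=s\in F$ for large $n$.
By descending induction we may assume that $\la F,t_1\ra$ is finite.

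Let $y=xt$ and $H_0=\la F,t_1\ra\cap\G^+$, so that $x^2,y^2\in H_0$.
Define $H_{i+1}$ to be $\la H_i,y\ra\cap\G^+$ for even $i$, and $\la H_i,x\ra\cap\G^+$ for odd $i$.
These groups are finite by Lemma~\ref{lem sanov}.
Their union $H$ is locally finite and is normalised by $x$ and $y$.
Modulo $H$ we have $x^2=y^2=(x^{-1}y)^2=1$.
So $\la H,x,y\ra$ is locally finite, and it contains $\la F,t\ra$.
\end{proof}

\begin{lemma}\label{lem 2elt}
An even element $e$ which commutes with a half-turn and is inverted by an even element is a $2$-element.
\end{lemma}
\begin{proof}
Let $e$ commute with $y^2$, where $y$ is odd, and let the even element $f$ invert $e$. Put $w=e^y$.
Then $(ew)^2=1$ by Lemma~\ref{lem basic}(ii).
The element $w^{-1}e=e^{fy}e$ is inverted by $(fy)^2$.
It is also inverted by $y$, which interchanges $e$ and $w$. So $(w^{-1}e)^4=1$.
By Lemma~\ref{lem real}(i), $e^2=(ew)(w^{-1}e)$ is a product of two $2$-elements of a nilpotent group.
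\end{proof}

\begin{definition}
Let $O=O(\G)$ be the largest locally finite normal $2$-subgroup of $K$.
We call $\G$ \emph{reduced} if $O=1$, and \emph{separated} if no two distinct half-turns commute.
\end{definition}

The subgroup $O$ is normal in $\G$.
Since locally finite $2$-groups are closed under extensions, $\G/O$ is reduced.

\begin{theorem}\label{thm radical}
A reduced quarter-turn group is separated.
\end{theorem}
\begin{proof}
Suppose that $s=x^2$ and $t$ are distinct commuting half-turns, and let $u$ be the involution $st$. We show that $u\in O$ after adjusting $t$.
If $u^x\neq u$, replace $t$ by $(xt)^2$. By \eqref{eq plane}, this replaces $u$ by the involution $u^xu$.
So we may assume that $u$ commutes with $x$.

We claim that $ru$ is a $2$-element for every $r\in S$.
Put $a=sr$ and $A=\la a,a^u\ra$.
Both generators of $A$ are inverted by $s=x^2=(xu)^2$.
Lemma~\ref{lem basic}(ii), applied to $x$ and to $xu$, shows that both commute with $a^x$ and $a^{xu}$.
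So $A$ commutes with $A^x=A^{xu}$.
By Lemma~\ref{lem basic}(iv), $A$ has class at most $2$, and $x$ and $xu$ both invert $A'$.
Hence $u$ centralises $[a,a^u]$. It also inverts this commutator, so $|A'|\leq2$.
The element $e=a^{-2}(a^u)^2$ is therefore inverted by $s$ and by $u$, and so commutes with $t$.
By Lemma~\ref{lem 2elt} it is a $2$-element.
Since $(ru)^4=(a^{-1}a^u)^2\in eA'$, the claim follows.

By conjugation, the claim holds for all conjugates of $u$.
Lemma~\ref{lem adjoin} and induction show that $\la x,u_1,\dots,u_n\ra$ is finite for any conjugates $u_i$ of $u$.
Since $u^x=u$, each conjugate of $u$ has the form $u^y$ with $y$ odd,
and $\la y,u\ra$ is a $2$-group by the claim and \eqref{eq plane}.
So any two conjugates of $u$ generate a $2$-group.
By Baer's theorem \cite[Theorem 3.8.2]{Go}, an element of a finite group which generates a $2$-group with each of its conjugates
lies in a normal $2$-subgroup.
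Thus every $\la u_1,\dots,u_n\ra$ is a $2$-group, and $1\neq u\in O$.
\end{proof}

\begin{lemma}\label{lem sep}
Let $\G$ be separated, $x$ odd and $s=x^2$.
\begin{compactenum}
\item No nontrivial translation is a $2$-element.
\item The centraliser $C_{\G^+}(s)$ is inverted by $x$, and so is abelian.
\item If an even element $g$ commutes with $s$ and is inverted by an even element, then $g^2=1$.
\item Squaring is injective on $T_s$.
\end{compactenum}
\end{lemma}
\begin{proof}
The set $T_s$ is closed under powers and contains no involution, which gives (i).
If $g\in C_{\G^+}(s)$, then $(xg)^2$ commutes with $s$, so it equals $s$. This is (ii).
If moreover the even element $f$ inverts $g$, then $xf$ centralises $g$.
By (ii) applied to $xf$, it also inverts $g$, which proves (iii).
Finally, let $t,t'\in S$ with $(st)^2=(st')^2$.
Then $tt'$ commutes with $s$ and is inverted by $t$, so $tt'=1$ by (iii) and (i).
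\end{proof}

\begin{lemma}\label{lem centre}
If $\G$ is reduced, then so is $\G/Z(K)$.
\end{lemma}
\begin{proof}
Let $P/Z(K)=O(\G/Z(K))$.
By Schur's theorem, every finitely generated subgroup of $P$ has a finite $2$-group as its derived subgroup.
So $P'\leq O=1$. The $2$-torsion of the abelian group $P$ also lies in $O$.
If $p\in P$ and $k\in K$, then $[p,k]^{2^n}=[p^{2^n},k]=1$ for large $n$. Hence $P=Z(K)$.
\end{proof}

\section{The group generated by the translations}
\label{sec nil}

The aim of this section is to prove that $K/O$ has class at most $3$ and that $K$ is locally nilpotent
(Theorems~\ref{thm class3} and~\ref{thm locnil}).
We begin with translations that can be halved indefinitely, and reach the others through an ultrapower.
Fix an odd element $x$ and put $s=x^2$.

\subsection{Divisible translations}

The next lemma is close to Abdollahi's theorem that two left $3$-Engel elements generate a nilpotent group \cite{Ab}.
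The group $W$ in its proof is an instance of Sidki's weak commutativity \cite{Si}.

\begin{lemma}\label{lem pair}
If $a$ and $b$ are fourth powers of elements of $T_s$, then $\la a^4,b^4\ra$ is nilpotent of class at most $6$.
\end{lemma}
\begin{proof}
We have $a^b=a^{-sb}$ with $sb\in S$.
By Lemma~\ref{lem real}(iii), the group $\la a,a^b\ra$ has class at most $2$, and so do $\la a,a^{b^{-1}}\ra$ and $\la b,b^a\ra$.
Put $h=[a,b]$ and $g=[a,b^{-1}]=h^{-b^{-1}}$.
Since $h\in\la b,b^a\ra$, the conjugates $h^{b^i}=h[h,b]^i$ all lie in $\la g,h\ra$, and this group is abelian. Therefore
\begin{equation}\label{eq three}
\la a^{b^i}\mid i\in\ZZ\ra=\la a^{b^{-1}},a,a^b\ra .
\end{equation}

Let $\alpha=[g,a]$ and $\beta=[h,a]$; these are central in $\la a,g\ra$ and $\la a,h\ra$ respectively. Put
\[
g_\pm=g^{a^{\pm1}}=g\alpha^{\pm1},\qquad h_\pm=h^{a^{\pm1}}=h\beta^{\pm1},\qquad W=\la g_+,g_-,h_+,h_-\ra .
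\]
The subgroups $\la g_+,h_-\ra$ and $\la g_-,h_+\ra$ commute, and
\[
1=[g^2,h^2]=[g_+g_-,h_-h_+]=[g_+,h_-][g_-,h_+].
\]
So $z=[g_+,h_-]$ lies in both subgroups. It is thus central in $W$ and generates $W'$.
The group $W$ contains $g^2,h^2,\alpha^2,\beta^2$.
Conjugation by $a^2$ multiplies $g_\pm$ by $\alpha^2=g_+g_-^{-1}$ and $h_\pm$ by $\beta^2=h_+h_-^{-1}$,
and it fixes $\alpha^2$, $\beta^2$ and $z$.
Hence
\[
1\leq\la z\ra\leq\la z,\alpha^2,\beta^2\ra\leq W\la a^2\ra
\]
is a central series.
The top group contains $(a^b)^4=(ah)^4=a^4h^4\beta^6$, and similarly $(a^{b^{-1}})^4$.
By \eqref{eq three} with $a^4$ in place of $a$, the normal closure of $a^4$ in $\la a^4,b^4\ra$ has class at most $3$.
The same holds for $b^4$, and Fitting's theorem applies.
\end{proof}

\begin{definition}
For $p\in S$, let $D_p$ be the set of all $a$ for which there are $a_0,a_1,\ldots\in T_p$ with $a_0=a$ and $a_{n+1}^2=a_n$.
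\end{definition}

For the rest of this subsection, $\G$ is separated and $C_s=C_{\G^+}(s)$.
The set $D_s$ is closed under powers and under conjugation by $C_s$.
By Lemma~\ref{lem sep}(iv), squaring permutes $D_s$.
Since $s^v=sv^2$ for $v\in D_s$, an element has at most one factorisation $cv$ with $c\in C_s$ and $v\in D_s$.

\begin{lemma}\label{lem lambda}
For $a,b\in D_s$ there is a unique $\lambda(a,b)\in C_s$ with $ab\in\lambda(a,b)D_s$.
It satisfies $\lambda(a,b^{-1})=\lambda(a,b)^{-1}$.
\end{lemma}
\begin{proof}
Choose sequences of roots $a_n,b_n$, and let $Q=\bigcup_n\la a_n,b_n\ra$.
By Lemma~\ref{lem pair}, $Q$ is nilpotent.
As $Q/Q'$ is $2$-divisible, so are all its lower central factors.

Let $\tau$ be the fourth power of an even element inverted by $s$, and let $v\in T_s$.
Then $\la\tau,\tau^v\ra$ has class at most $2$ by Lemma~\ref{lem real}(iii), so $[v,\tau,\tau,\tau]=1$.
In particular $[b_n,a_n,a_n,a_n]=[a_n,b_n,b_n,b_n]=1$.
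Thus $\gamma_4(Q)/\gamma_5(Q)$ is generated by the elements $k_n=[b_n,a_n,a_n,b_n]\equiv[b_n,a_n,b_n,a_n]$.
Taking $v=b_n$ and $\tau=(a_nb_na_n)^4$ gives $k_n^{512}\in\gamma_5(Q)$.
A $2$-divisible group of exponent dividing $512$ is trivial, so $Q$ has class at most $3$.

Let $F$ be the direct limit of the free nilpotent groups of class $3$ on $\alpha_n,\beta_n$,
under the maps $\alpha_n\mapsto\alpha_{n+1}^2$, $\beta_n\mapsto\beta_{n+1}^2$.
It is torsion-free and nilpotent with $F/F'\cong\ZZ[\frac12]^2$, so each of its elements has a unique square root.
Let $\sigma$ be the automorphism inverting all $\alpha_n$ and $\beta_n$.
The natural map $\psi\colon F\to Q$ satisfies $\psi(g^\sigma)=\psi(g)^s$.

Each $g\in F$ factorises as $c(g)v$, where $v=(g^{-\sigma}g)^{1/2}$ is inverted by $\sigma$ and $c(g)$ is fixed.
Any inverted element $v$ has an inverted square root $w$, so $\psi(v)=ss^{\psi(w)}\in T_s$.
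Repeating this gives $\psi(v)\in D_s$.
Hence $\lambda(a,b^{\pm1})$ exists and equals $\psi(c_\pm)$, where $c_\pm=c(\alpha_0\beta_0^{\pm1})$.

Since $\sigma$ inverts $F/F'$, both $c_\pm$ lie in the abelian group $F'$. Modulo $\gamma_3(F)$ we have
\[
c_+^2\equiv(\alpha_0\beta_0)^2(\beta_0\alpha_0^2\beta_0)^{-1}\equiv[\alpha_0,\beta_0],
\qquad c_-^2\equiv[\alpha_0,\beta_0]^{-1}.
\]
So $(c_+c_-)^2$ is a fixed element of $\gamma_3(F)$, a group which $\sigma$ inverts. Therefore $c_+c_-=1$.
\end{proof}

The elements $\lambda(a,b)$ are the inner mappings familiar from loops on uniquely $2$-divisible sets \cite{Gl}.
Here they commute, and we can treat them as areas of triangles.

\begin{theorem}\label{thm divisible}
If $\G$ is separated, then $L=\la D_s\ra$ is nilpotent of class at most $3$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem lambda}, $H=C_sD_s$ is a subgroup.
The conjugacy class of $s$ in $H$ is $X=sD_s$.
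For every $p\in X$ we have $X=pD_p$, and $L=\la qr\mid q,r\in X\ra=\la D_p\ra$ is normal in $H$.
For $p,q\in X$, let $t(p,q)$ be the unique element of $D_p$ which conjugates $p$ to $q$.
Uniqueness gives $t(p^h,q^h)=t(p,q)^h$ for $h\in H$, and $t(q,p)=t(p,q)^{-1}$.

For $p,q,r\in X$, choose $h\in H$ with $s^h=p$ and define
\[
\omega(p,q,r)=h\,t(p,q)\,t(q,r)\,t(r,p)\,h^{-1}\in C_s .
\]
The group $C_s$ is abelian, so $\omega$ does not depend on $h$ and is $H$-invariant.
We write its values additively.
Taking $h=t(s,p)$ shows that
\begin{equation}\label{eq cob}
\omega(p,q,r)=\mu(p,q)+\mu(q,r)+\mu(r,p),\qquad\text{where }\mu(p,q)=\omega(s,p,q)=-\mu(q,p).
\end{equation}

Let $a,b\in D_s$ and $ab=\lambda(a,b)v$.
The three factors $t(\cdot,\cdot)$ for the triple $(s,s^b,s^{ab})$ are $b$, $a^b$ and $v^{-1}$. Hence
\begin{equation}\label{eq lamom}
\lambda(a,b)=\omega(s,s^b,s^{ab})=\omega(s^{b^{-1}},s,s^a).
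\end{equation}
Conjugation by $s$ interchanges $s^b$ and $s^{b^{-1}}$.
So Lemma~\ref{lem lambda} and $H$-invariance give $\omega(r^m,m,p)=-\omega(r,m,p)$ for all $r,m,p\in X$.

Fix $p,q\in X$ and put $f(r)=\omega(p,q,r)$.
By \eqref{eq cob}, $f(r)-f(m)=\omega(r,m,q)-\omega(r,m,p)$. It follows that $f(r^m)=2f(m)-f(r)$, and so
\[
f(r^{mm'})=f(r)+2f(m')-2f(m)\qquad(r,m,m'\in X).
\]
Each element of $L$ therefore changes $f$ by a constant, and each element of $L'$ preserves $f$.

Now let $g\in L'$ and $a=t(s,s^g)$.
For all $q\in X$ we get $\omega(q,s,s^a)=\omega(q,s,s)=0$.
By \eqref{eq lamom}, $ab\in D_s$ for every $b\in D_s$.
Then $s$ inverts $a$, $b$ and $ab$, so $a$ and $b$ commute.
Thus $[s,g]=a^2\in Z(L)$.
Since $L'$ is normal in $H$, it centralises all of $X$ modulo $Z(L)$. Hence $[L',L]\leq Z(L)$.
\end{proof}

\subsection{Arbitrary translations}

\begin{lemma}\label{lem root}
Let $\G$ be separated, let $\tau\in T_s$, and let $\zeta$ be the fourth power of an even element inverted by $s$.
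If $\zeta$ commutes with $\tau^2$, then $\zeta^4$ commutes with $\tau$.
\end{lemma}
\begin{proof}
Put $t=s\tau\in S$. The element $s^t=s\tau^2$ inverts $\zeta$, so $s$ inverts both $\zeta$ and $\zeta^t$.
By Lemma~\ref{lem real}(iii), $\la\zeta,\zeta^t\ra$ has class at most $2$.
So $[\zeta,\zeta^t]$ is centralised by $s$ and inverted by $t$, and its square is trivial by Lemma~\ref{lem sep}(iii).
Consequently $\zeta^2(\zeta^t)^2$ is centralised by $t$ and inverted by $s$, and its square is trivial for the same reason.
Thus $t$ inverts $\zeta^4$, as $s$ does.
\end{proof}

\begin{theorem}\label{thm class3}
The group $K/O$ is nilpotent of class at most $3$.
\end{theorem}
\begin{proof}
We may assume that $\G$ is reduced, and so separated. Put $L_N=\la\tau^{2^N}\mid\tau\in T_s\ra$.

Some $L_N$ has class at most $3$.
Otherwise, choose for each $N$ four of the generators of $L_N$ whose commutator is nontrivial.
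In a nonprincipal ultrapower of $\G$ they define four elements of $D_s$ whose commutator is nontrivial.
The ultrapower is separated, so this contradicts Theorem~\ref{thm divisible}.

We now prove by induction on $k$, for all reduced $\G$, that if some $L_N$ has class at most $k$, then so does $K$.
For $k=0$ this is Lemma~\ref{lem sep}(i).
Let $k\geq1$, and let $h$ be a commutator of weight $k$ in the generators of $L_N$.
Then $h$ is central in $L_N$, and $h^s=h^{(-1)^k}$.

If $k$ is even and $\tau\in T_s$, then $\tau^h\in T_s$ has the same $2^N$-th power as $\tau$.
So $h\in Z(K)$ by Lemma~\ref{lem sep}(iv).
If $k$ is odd, then $N$ applications of Lemma~\ref{lem root}, starting from $\zeta=h^4$, give $h^{4^{N+1}}\in Z(K)$.

Commutators of weight $k$ in $L_N$ are multiplicative in each entry.
In both cases, therefore, the image of $L_{3N+2}$ in $\G/Z(K)$ has class at most $k-1$.
By Lemma~\ref{lem centre} and induction, so does $K/Z(K)$.
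\end{proof}

\begin{corollary}\label{cor law}
There is an absolute constant $\kappa\geq1$ such that $[g,\tau_1,\tau_2,\tau_3,\tau_4]^{2^\kappa}=1$
for all even $g$ and all $\tau_i\in T$.
\end{corollary}
\begin{proof}
The commutator lies in $\gamma_4(K)\leq O$, so it is a $2$-element.
It is a fixed word in ten odd elements, two for $g$ and two for each $\tau_i$.
Choose $\kappa$ for this word in the free quarter-turn group.
\end{proof}

\begin{theorem}\label{thm locnil}
The group $K$ is locally nilpotent.
\end{theorem}
\begin{proof}
Given an automorphism $u$ of a $2$-group, call an element \emph{$u$-tame} if it is fixed by some $u^{2^n}$.
The $u$-tame elements form a subgroup, which does not change if $u$ is replaced by $u^{-1}$ or $u^2$. Moreover,
\begin{equation}\label{eq tame}
\text{if $o^{-1}o^u$ is $u$-tame, then so is $o$.}
\end{equation}
Indeed, if $v=u^{2^n}$ fixes $o^{-1}o^u$, then it fixes $g=o^{-1}o^v$, and $o^{v^j}=og^j$.

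Let $\tau$ be even and inverted by $s$. Put $u=\tau^4$ and $b=u^x$; these elements commute.
For $o\in O$, the group $\la u,b^o\ra$ has class at most $2$ by Lemma~\ref{lem real}(ii).
Hence $[b,o]^{u^j}=[b,o][b^o,u]^j$, where $[b^o,u]\in O$.
So $[b,o]$ is $u$-tame, and therefore so is every element of $N=[b,O]$.

The same argument for $\tau\tau^x$ shows that $[bu^{-1},o]$ is $ub$-tame.
On $O/N$ the element $b$ acts trivially, so $[u^{-1},o]N$ is $u$-tame.
By \eqref{eq tame}, $oN$ is $u$-tame.
A second use of \eqref{eq tame}, for a power of $u$, shows that $o$ is $u$-tame.

Every finite subset of $O$ thus lies in a finite $\tau$-invariant subgroup on which $\tau$ acts as a $2$-element.
So $O\la\tau\ra$ is locally nilpotent.
For $\tau\in T_s$, this group is subnormal in $K$ by Theorem~\ref{thm class3},
and so lies in the Hirsch--Plotkin radical of $K$. Finally, $K=\la T_s\ra$.
\end{proof}

\section{The ring of a quarter-turn group}
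\label{sec ring}

\begin{definition}
Let $\Lambda=\Lambda(\G)$ be the quotient of $\ZZ\G$ by the ideal generated by all $1+y+y^2+y^3$ with $y$ odd,
and let $\Lb=\Lambda/2\Lambda$.
\end{definition}

By \eqref{eq split}, every abelian $\G$-invariant section of $\G^+$ is a right $\Lambda$-module.
Conversely, if $V$ is a $\Lambda$-module, then $V\rtimes\G$ is a quarter-turn group with even part $V\rtimes\G^+$.
Corollary~\ref{cor law} for $\Lambda\rtimes\G$ gives
\begin{equation}\label{eq kappa}
2^\kappa(\tau_1-1)(\tau_2-1)(\tau_3-1)(\tau_4-1)=0\ \text{ in }\Lambda\qquad(\tau_i\in T).
\end{equation}
This allows us to do all further calculations in $\Lb$, where the defining relation is $(1+y)^3=0$.
The two results we need are Theorems~\ref{thm poly} and~\ref{thm identity}.

\subsection{Finite $2$-groups}

We linearise the defining relation, as is usual for groups of exponent $4$ \cite{V2}.
The element $\nu$ below plays the role of a sandwich in the sense of Kostrikin.

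\begin{lemma}\label{lem index}
Let $\G$ be a finite $2$-group generated by an odd element $x$ and even elements $u_1,\dots,u_n$,
where $n\geq1$ and $u_i^q=1$ for a power $q$ of $2$.
Then the augmentation ideal $\Delta$ of $\Lb$ satisfies $\Delta^{10qn^3}=0$.
\end{lemma}
\begin{proof}
As $\Delta$ is nilpotent, it suffices to show that $\mathcal A=\bigoplus_k\Delta^k/\Delta^{k+1}$ vanishes in degree $10qn^3$.
In this proof, $[a,b]=ab+ba$ for $a,b\in\mathcal A$.
For $k\geq1$, let $\mathcal L_k\subseteq\mathcal A_k$ consist of the classes of those $1+g\in\Delta^k$ with $g$ even.
Then $\mathcal L=\bigoplus\mathcal L_k$ is a Lie subalgebra, and $\mathcal H=\bigoplus_{k\geq2}\mathcal L_k$ contains $[\mathcal L,\mathcal L]$.
Let $U$ be the unital subalgebra generated by $\mathcal L$.

Fix an odd element $y$. Let $Y\in\mathcal A_1$ be the class of $1+y$, and put $\nu=Y^2\in\mathcal L_2$.
Then $Y^3=0$ and $[Y,\mathcal L]\subseteq\mathcal L$, and $\mathcal A$ is generated by $Y$ and $\mathcal L$.
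So the ideal of $\mathcal A$ generated by $\nu$ is $U\nu U$. We claim that its cube is zero.

Let $j\in\{3,4\}$, and let $a_i\in\mathcal L_{k_i}$ be represented by $1+g_i$, for $1\leq i\leq j$.
For $J\subseteq\{1,\dots,j\}$, write $g_J$ and $a_J$ for the products taken in increasing order.
Sum the relations $(1+yg_J)^3=0$ over all $J$, and expand in $1+y$ and the $1+g_i$.
Only monomials involving every index survive.
In degree $\sum k_i$ we obtain $\sum a_{J_1}a_{J_2}a_{J_3}=0$,
summed over the ordered partitions of $\{1,\dots,j\}$ into three nonempty sets. That is,
\begin{align}
\sum_{\pi\in\Sym(3)}a_{\pi1}a_{\pi2}a_{\pi3}&=0,\label{eq lin3}\\
\sum_{\pi\in\Sym(4)}\asc(\pi)\,a_{\pi1}a_{\pi2}a_{\pi3}a_{\pi4}&=0,\label{eq lin4}
\end{align}
where $\asc(\pi)$ is the number of $i$ with $\pi i<\pi(i+1)$.
By linearity, both identities hold throughout $\mathcal L$.

If $b\in\mathcal L_k$ is represented by $1+g$ and $k\geq2$, then $(1+yg)^3=0$ gives $Y^2b+YbY+bY^2=0$ in degree $k+2$.
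Multiplying by $Y$ on both sides, we find $\nu\mathcal H\nu=0$.
Next multiply \eqref{eq lin3} for $(\nu,b,c)$ on the left by $\nu$.
The result is $\nu b\nu c=\nu c\nu b$ for all $b,c\in\mathcal L$.
Taking $b\in\mathcal H$ gives $\nu\mathcal L\nu\mathcal H=0$. Since $U\nu\subseteq\mathcal HU$, we conclude that
\begin{equation}\label{eq nLn}
\nu\mathcal L\nu U\nu=0 .
\end{equation}

Filter $U\nu U$ by the total number of factors from $\mathcal L$ on the two sides of $\nu$.
Let $\mathcal S$ be the symmetric algebra of $\mathcal L$.
The associated graded space is a quotient of $\mathcal S\otimes\mathcal S$ by an ideal.
Modulo this ideal, \eqref{eq lin3} for $(\nu,a,b)$ and \eqref{eq lin4} for $(\nu,a,b,c)$ read
\[
a\otimes b\equiv b\otimes a,\qquad
a\otimes bc+b\otimes ac+c\otimes ab\equiv ab\otimes c+ac\otimes b+bc\otimes a .
\]
Together they give $a\otimes bc\equiv ab\otimes c$.
So a monomial with factors on both sides is congruent to one with exactly one factor on the left.
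By induction on the filtration,
\[
U\nu U=U\nu+\nu U+\mathcal L\nu U .
\]
With $\nu^2=0$ and \eqref{eq nLn}, this yields $\nu U\nu U\nu=0$, proving the claim.

Let $X,U_i\in\mathcal A_1$ be the classes of $1+x$ and $1+u_i$.
Let $\mathcal J$ be the ideal generated by the squares of $X$, of the $X+U_i$, and of the $X+U_i+U_j$ with $i<j$.
By the claim for $y=x,\ xu_i,\ xu_iu_j$, it is a sum of at most $2n^2$ ideals with cube zero. So $\mathcal J^{5n^2}=0$.
Modulo $\mathcal J$ we have
\[
X^2=0,\qquad [X,U_i]=U_i^2,\qquad [U_i,U_j]=0,\qquad U_i^q=0 .
\]
Hence $\mathcal A_{2nq}\subseteq\mathcal J$, and $\mathcal A_{10qn^3}=0$.
\end{proof}

\begin{theorem}\label{thm poly}
In an arbitrary quarter-turn group $\G$, let $\G_0=\la x,u_1,\dots,u_n\ra$,
where $n\geq1$, $x$ is odd, the $u_i$ are even, and $u_i^q=1$ for a power $q$ of $2$.
Let $H$ be a normal subgroup of $\G_0$ of finite $2$-power index which is generated by translations of $\G$.
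Then $H$ is nilpotent of class at most $28\kappa qn^3$.
\end{theorem}
\begin{proof}
The group $H$ is finitely generated, so it is nilpotent by Theorem~\ref{thm locnil}.
Let $\mathfrak h$ be the augmentation ideal of $\ZZ H$, and let $V=\gamma_m(H)/\gamma_{2m}(H)$ for some $m\geq1$.
The group $H$ acts unipotently on the finite module $V/2V$.
Hence the image of $\G_0$ in $\operatorname{GL}(V/2V)\times\G/\G^+$ is a finite $2$-group, and it is a quarter-turn group.
Lemma~\ref{lem index} gives $V\mathfrak h^{10qn^3}\subseteq2V$.

The generating set $T\cap H$ is closed under conjugation in $H$.
So $\mathfrak h^4$ is generated as a right ideal by the products of four elements $\tau-1$ with $\tau\in T\cap H$,
and Corollary~\ref{cor law} gives $2^\kappa V\mathfrak h^4=0$.
Thus $V\mathfrak h^k=0$ for $k=10\kappa qn^3+4$.
With $m=k+1$, this says that $\gamma_{2k+1}(H)\leq\gamma_{2k+2}(H)$. So $H$ has class at most $2k$.
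\end{proof}

\subsection{Arbitrary groups}

Let $\G$ be arbitrary again. For odd $y$, define
\[
n_y=1+y^2=y+y^{-1}\in\Lb .
\]
Let $\mathcal N$ be the additive span of these elements, and let $I=\mathcal N\Lb$ be the ideal they generate.
Modulo $I$, every odd element has square $1$ and inverts every even element.
In particular $1+\tau\in I$ for $\tau\in T$.

In the next three lemmas, $c$ is an even element, $\delta=1+c$, and $\theta(z)=zc+c^{-1}z$.
The operator $\theta$ commutes with left and right multiplication by $c$.
Since the characteristic is $2$, replacing $c$ by $c^2$ replaces $\delta$ by $\delta^2$ and $\theta$ by $\theta^2$.

\begin{lemma}\label{lem theta}
We have $\theta(I)\subseteq\mathcal N+c^{-1}\mathcal N$.
\end{lemma}
\begin{proof}
Inversion in $\G$ induces an anti-automorphism $*$ of $\Lb$.
For any $g\in\G$, one of the two expressions for $n_y$ shows that $n_yg$ is a sum of odd group elements.
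Hence $z+z^*\in\mathcal N$ for all $z\in I$.
Now $\theta(z)=\bigl(zc+(zc)^*\bigr)+c^{-1}(z+z^*)$.
\end{proof}

\begin{lemma}\label{lem cancel}
Let $J$ be an ideal of $\Lb$ containing $\delta\,\theta(I)\,\delta$, and let $y$ be odd.
There is an element $z_0$ in the image of the ideal $I$ of $\Lb(\la c,y\ra)$ such that
\[
\delta z\delta^4\equiv\delta z\delta z_0\pmod J\qquad\text{for all }z\in I .
\]
\end{lemma}
\begin{proof}
Apply the hypothesis first to $z\delta y$ and then to $z$. This gives
\[
\delta z\delta\,yc\,\delta\equiv c^{-1}\delta z\delta\,y\delta\equiv\delta z\delta\,cy\,\delta .
\]
So $\delta z\delta\cdot(yc+cy)\delta yc^2\in J$.
Modulo the ideal $I$ of $\Lb(\la c,y\ra)$, the second factor is $(c^{-1}+c)(1+c^{-1})c^2=\delta^3$.
Write it as $\delta^3+z_0$.
\end{proof}

\begin{lemma}\label{lem step}
If $k\geq1$ and $\delta I\delta\subseteq I^k$, then $\delta^{16}I\delta^{16}\subseteq I^{k+1}$.
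\end{lemma}
\begin{proof}
All congruences are modulo $I^{k+1}$. Since $\delta I\delta I\subseteq I^{k+1}$, we have
\begin{equation}\label{eq insert}
\delta z_1c^{\pm1}z_2\delta\equiv\delta z_1z_2\delta\qquad(z_1,z_2\in I).
\end{equation}

Let $y$ be odd, and put $a=c^yc$, $b=c^{y^{-1}}c$, $\alpha=1+a$ and $\beta=1+b$.
Then $\alpha,\beta\in I$, and by Lemma~\ref{lem two} the element $\beta$ commutes with $\alpha$ and with $c^{-1}\alpha c$.
The odd elements $y,\ yc,\ c^{-1}y,\ c^{-1}yc$ have squares $y^2,\ y^2a,\ y^2b,\ y^2ba$.
Adding the relation $w+w^{-1}=1+w^2$ over these four elements $w$, we obtain
\begin{equation}\label{eq rectangle}
c^{-1}\delta n_y\delta=y^2\beta\alpha=\beta\alpha+n_y\beta\alpha .
\end{equation}
Using \eqref{eq insert} and the two commutation relations, we compute
\begin{align*}
\delta\beta\alpha\delta\,c&\equiv\delta\beta(c^{-1}\alpha c)\delta=\delta(c^{-1}\alpha c)\beta\delta\equiv c^{-1}\delta\beta\alpha\delta,\\
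\delta n_y\beta\alpha\delta\,c&\equiv\delta n_y\beta(c^{-1}\alpha c)\delta=\delta n_y(c^{-1}\alpha c)\beta\delta\equiv\delta n_y\beta\alpha\delta .
\end{align*}
Thus $\theta(\delta\beta\alpha\delta)\equiv0$ and $\delta n_y\beta\alpha\delta^2\equiv0$.
By \eqref{eq rectangle}, $\theta(\delta^2n_y\delta^3)\equiv0$.

Lemma~\ref{lem theta} now gives $\delta^2\theta^2(I)\delta^3\equiv0$, and so $\delta^4\theta^4(I)\delta^4\equiv0$.
By Lemma~\ref{lem cancel} for $c^4$ and $J=I^{k+1}$,
\[
\delta^4I\delta^{16}\subseteq\delta^4I\delta^4I+I^{k+1}\subseteq I^{k+1}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem q0}
There is a power $q_0$ of $2$, independent of $\G$, such that $(1+u^{q_0})I(1+u^{q_0})=0$ for every even $u$.
\end{lemma}
\begin{proof}
First let $\G$ be free on two odd generators $y$ and $yu$. We claim that $I$ is nilpotent.
By Lemma~\ref{lem two}, the group $W=\Lb\rtimes\G^+$ is soluble.
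It is the even part of a quarter-turn group, so $W'$ is nilpotent by Theorem~\ref{thm MK}.
Now $W'$ contains $(\G^+)'$ and all $\Lb(1+g)$ with $g$ even.
Hence the elements $1+g$ with $g\in(\G^+)'$ generate a nilpotent ideal of $\Lb$.
Modulo this ideal, all half-turns are central.
So the two generators $n_y$ and $n_{yu}$ of the ideal $I$ become central, and they have square zero. This proves the claim.

Apply Lemma~\ref{lem step} repeatedly, starting with $k=1$ and $c=u$.
We find a power $q_1$ of $2$ such that $\delta I\delta=0$ in this free case, where $c=u^{q_1}$.

Now let $\G$ be arbitrary and $c=u^{q_1}$.
By specialisation, $\delta n_y\delta=0$ for all odd $y$.
So $\delta\,\theta(I)\,\delta=0$ by Lemma~\ref{lem theta}, and Lemma~\ref{lem cancel} applies with $J=0$.
Specialisation also gives $\delta z_0\delta=0$.
Therefore $\delta I\delta^5=0$, and we may take $q_0=8q_1$.
\end{proof}

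For even $u$, put $c=u^{q_0}$ and
\[
\Omega(u)=\{c^gc^h\mid g,h\in\G\text{ have opposite parity}\}.
\]
By Lemma~\ref{lem basic}(i), this is a set of translations, and it is closed under conjugation.

\begin{theorem}\label{thm identity}
Let $\rho=3\kappa+4$. Then $(a_1-1)\cdots(a_\rho-1)=0$ in $\Lambda$ for every even $u$ and all $a_1,\dots,a_\rho\in\Omega(u)$.
\end{theorem}
\begin{proof}
In $\Lb$, each $1+a_i$ lies both in $I$ and in the ideal generated by $1+c$.
By Lemma~\ref{lem q0}, a product of three of them is zero.
So in $\Lambda$ the product of the first $3\kappa$ factors lies in $2^\kappa\Lambda$, and \eqref{eq kappa} applies.
\end{proof}

\section{Solubility of finitely generated quarter-turn groups}
\label{sec sol}

Theorem~\ref{thm identity} concerns abelian sections only, and by itself says nothing about a perfect normal subgroup.
We therefore apply it to subgroups which are merely close to being normal.
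Each application enlarges the subgroup, and Theorem~\ref{thm poly} shows that this costs less than it gains.

\begin{theorem}\label{thm power}
For every even $u$, the normal subgroup $M(u)=\la\Omega(u)\ra$ is nilpotent of class at most $2\rho$.
\end{theorem}
\begin{proof}
A commutator in elements of $\Omega(u)$ involves only finitely many elements of $\G$.
So we may assume that $\G$ is finitely generated. Fix a finite generating set and an odd element $x$.
Below, $C_1,C_2,C_3$ may depend on these data and on $u$, but not on $N$.

A word in the generators traces a path in the Cayley graph of $\G/K$.
Let $\ell(g)$ be the least diameter, in the word metric of $\G/K$, of the path of a word representing $g\in\G$.
Then $\ell(g^{-1})=\ell(g)$ and $\ell(gh)\leq\ell(g)+\ell(h)$.
Let $c=u^{q_0}$. For integers $N\geq\max\{2,\ell(x),\ell(u),\ell(c)\}$, put
\[
\Omega_N=\{c^gc^h\mid g,h\text{ have opposite parity and }\ell(g),\ell(h)\leq N\},\qquad M_N=\la\Omega_N\ra .
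\]
The groups $M_N$ increase to $M(u)$, and they satisfy
\begin{equation}\label{eq shift}
M_N^g\leq M_{N+\ell(g)} .
\end{equation}

We first show that
\begin{equation}\label{eq dl}
M_N\text{ is soluble of derived length at most }C_1\log N .
\end{equation}
Each element of $\Omega_N$ lies in $K$ and is represented by a closed path in the ball of radius $6N$ in $\G/K$.
Since $\G/K$ is virtually abelian, the number of edges of this ball is polynomially bounded in $N$.
Choosing a spanning tree of geodesics, we see that $M_N$ lies in a subgroup generated by polynomially many elements of $K$,
each of word length at most $12N+1$.

The group $\G/K$ has a finite presentation on our generators, with at most quadratic Dehn function.
Each relator, evaluated in $\G$, is a product of translations, and $T$ is closed under conjugation and inversion.
So each of the elements just found is a product of $O(N^2)$ translations.
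Hence there are half-turns $t_1,\dots,t_n$, with $n$ polynomially bounded in $N$, such that
\[
M_N\leq H=\la(x^2t_i)^{x^j}\mid 1\leq i\leq n,\ 0\leq j\leq3\ra .
\]
The group $H$ is normal in $\la x,t_1,\dots,t_n\ra=H\la x\ra$, with index dividing $4$.
By Theorem~\ref{thm poly} with $q=2$, its class is polynomially bounded in $N$. This proves \eqref{eq dl}.

Next we transfer Theorem~\ref{thm identity} to the group.
Let $a_i=c^{g_i}c^{h_i}\in\Omega_N$ for $1\leq i\leq\rho$, with $\ell(g_i),\ell(h_i)\leq N$.
In $\ZZ\G$ there is an identity
\begin{equation}\label{eq finite}
(a_1-1)\cdots(a_\rho-1)=\sum_k\pm w_k(1+y_k+y_k^2+y_k^3),\qquad w_k\in\G,\quad y_k\text{ odd}.
\end{equation}
We obtain it by specialisation from a free quarter-turn group, using one fixed identity for each pattern of parities of the $g_i$.
Every group element occurring in \eqref{eq finite} is then one of finitely many fixed words in $x$, $u$, the $g_i$ and the $h_i$.
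So all these elements satisfy $\ell\leq bN$, for an absolute positive integer $b$.

Let $v$ be even and $B=\la v^g\mid\ell(g)\leq bN\ra$.
Extend $g\mapsto v^gB'$ additively to the span of $\{g\mid\ell(g)\leq bN\}$ in $\ZZ\G$.
This map sends the left side of \eqref{eq finite} to $[v,a_1,\dots,a_\rho]B'$, and it kills the right side by \eqref{eq split}. Therefore
\begin{equation}\label{eq key}
[v,a_1,\dots,a_\rho]\in\la v^g\mid\ell(g)\leq bN\ra'\qquad(v\in\G^+,\ a_i\in\Omega_N).
\end{equation}

We use \eqref{eq key} twice.
By \eqref{eq shift} and induction on $j$, a commutator of weight $1+j\rho$ in elements of $\Omega_N$ lies in $M_{(1+jb)N}^{(j)}$.
By \eqref{eq dl}, this group is trivial once $j\geq C_1\log((1+jb)N)$, and that happens for some $j\leq C_2\log N$. Hence
\begin{equation}\label{eq class}
M_N\text{ is nilpotent of class at most }C_3\log N .
\end{equation}

For the second use, take $v\in\gamma_m(M_N)$ in \eqref{eq key}.
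The commutators on the left generate $\gamma_{m+\rho}(M_N)$ as a normal subgroup of $M_N$. So \eqref{eq shift} gives
\[
\gamma_{m+\rho}(M_N)\leq\gamma_{2m}(M_{(b+1)N}).
\]
Apply this successively with $m=\rho+1,\ \rho+2,\ \rho+4,\dots$, multiplying $N$ by $b+1$ each time. We get
\[
\gamma_{2\rho+1}(M_N)\leq\gamma_{2\rho+2^k}(M_{(b+1)^kN})\qquad\text{for all }k\geq0 .
\]
By \eqref{eq class}, the class of $M_{(b+1)^kN}$ grows at most linearly in $k$, so the right side is trivial for large $k$.
Every $M_N$ thus has class at most $2\rho$, and so does $M(u)$.
\end{proof}

\begin{theorem}\label{thm soluble}
Let $\G$ be a quarter-turn group generated by an odd element $x$ and even elements $u_1,\dots,u_d$, where $d\geq1$.
Then $\G^+$ is soluble of derived length at most $4\log_2d+C$, for an absolute constant $C$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm power} and Fitting's theorem, $M=M(u_1)\cdots M(u_d)$ is nilpotent of class at most $2\rho d$.
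Modulo $M$, each $u_i^{q_0}$ is inverted by all odd elements, and so is centralised by all even elements.
Hence $M^*=M\la u_1^{q_0},\dots,u_d^{q_0}\ra$ is normal in $\G$, and $M^*/M$ is abelian.

The abelian group $\G^+/KM^*$ is generated by $x^2$ and the $u_i$, so it is a finite $2$-group.
Theorem~\ref{thm poly} therefore applies in $\G/M^*$, with $q=q_0$ and $H=KM^*/M^*$.
It shows that $H$ has class at most $28\kappa q_0d^3$.
From the series $1\leq M\leq M^*\leq KM^*\leq\G^+$, the derived length of $\G^+$ is at most
\[
\bigl(1+\log_2(2\rho d)\bigr)+1+\bigl(1+\log_2(28\kappa q_0d^3)\bigr)+1 .\qedhere
\]
\end{proof}

\begin{corollary}\label{cor main}
Let $\varphi$ be a splitting automorphism of order $4$ of a group $G$, and let $u_1,\dots,u_d\in G$.
The smallest $\varphi$-invariant subgroup $G_0$ containing the $u_i$ is soluble of derived length at most $4\log_2d+C$,
and $G_0'$ is nilpotent of class bounded in terms of $d$.
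\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm soluble} to the group $G_0\rtimes\la x\ra$ of Example~\ref{ex}(i), and then apply Theorem~\ref{thm MK} to $G_0$.
\end{proof}

\begin{thebibliography}{MK03}

\bibitem[Ab04]{Ab}
A.~Abdollahi, \emph{Left $3$-Engel elements in groups}, J. Pure Appl. Algebra \textbf{188} (2004).

\bibitem[Gl64]{Gl}
G.~Glauberman, \emph{On loops of odd order}, J. Algebra \textbf{1} (1964).

\bibitem[Go68]{Go}
D.~Gorenstein, \emph{Finite groups}, Harper and Row, New York, 1968.

\bibitem[Ha59]{Ha}
M.~Hall, Jr., \emph{The theory of groups}, Macmillan, New York, 1959.

\bibitem[Ja94]{J1}
E.~Jabara, \emph{Solvability of finite groups admitting a $4$-splitting automorphism}, Boll. Un. Mat. Ital. B (7) \textbf{8} (1994).

\bibitem[Ja96]{J2}
E.~Jabara, \emph{Groups admitting a $4$-splitting automorphism}, Rend. Circ. Mat. Palermo (2) \textbf{45} (1996).

\bibitem[KN]{KN}
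E.~I.~Khukhro and V.~D.~Mazurov (eds.), \emph{The Kourovka Notebook: unsolved problems in group theory}, 21st ed., 2026.

\bibitem[Ko61]{Ko}
L.~G.~Kov\'acs, \emph{Groups with regular automorphisms of order four}, Math. Z. \textbf{75} (1961).

\bibitem[MK03]{MK}
N.~Yu.~Makarenko and E.~I.~Khukhro, \emph{Groups with largely splitting automorphisms of orders three and four}, Algebra and Logic \textbf{42} (2003).

\bibitem[Ra78]{Ra}
Yu.~P.~Razmyslov, \emph{On a problem of Hall and Higman}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{42} (1978).

\bibitem[Ro96]{Ro}
D.~J.~S.~Robinson, \emph{A course in the theory of groups}, 2nd ed., Springer, New York, 1996.

\bibitem[Sa40]{Sa}
I.~N.~Sanov, \emph{Solution of Burnside's problem for exponent $4$}, Uch. Zap. Leningrad. Gos. Univ. Ser. Mat. \textbf{10} (1940).

\bibitem[Si80]{Si}
S.~Sidki, \emph{On weak permutability between groups}, J. Algebra \textbf{63} (1980).

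\bibitem[So19]{So}
A.~I.~Sozutov, \emph{On periodic groups with a regular automorphism of order $4$}, Trudy Inst. Mat. Mekh. UrO RAN \textbf{25} (2019), no.~4, 201--209.

\bibitem[VL79]{V1}
M.~R.~Vaughan-Lee, \emph{Derived lengths of Burnside groups of exponent $4$}, Quart. J. Math. Oxford (2) \textbf{30} (1979).

\bibitem[VL93]{V2}
M.~R.~Vaughan-Lee, \emph{The restricted Burnside problem}, 2nd ed., Oxford University Press, 1993.

\bibitem[Ya26]{Ya}
J.~Yang, \emph{Unbounded derived length for finite $p$-groups with a splitting automorphism}, arXiv:2611.38799.

\bibitem[Zh00]{Zh}
A.~Kh.~Zhurtov, \emph{On regular automorphisms of order $3$ and Frobenius pairs}, Siberian Math. J. \textbf{41} (2000).

\end{thebibliography}
\end{document}
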